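\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\begin{document}

\title{\bf A log-rank theory for transition probabilities in nonhomogeneous Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper constructs asymptotically distribution-free and optimal two-sample tests for a transition probability of a finite-state process. The transition intensities are unspecified, need not be smooth, and may differ between the groups under the null hypothesis. The difference of the two Aalen--Johansen curves is transformed into a log-rank process, whose standardized null limit is Brownian motion even without the Markov assumption. For Markov processes the transformation loses no information: the guaranteed local power of any test is matched by a test based on the limiting log-rank process. The comparison problem in a general multi-state model thus reduces to the same limit problem as the comparison of two survival functions. We obtain the power envelope, linear tests that attain it, and a consistent omnibus test whose efficiency tends to one in every direction as the level decreases. In an illness-death model, the usual area-between-curves test can have arbitrarily low efficiency.
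\end{abstract}

\section{Introduction}

The effect of a treatment on a multi-state outcome is often expressed through one transition probability, such as the probability of being alive in relapse. Two groups can share this probability at all times and still have different transition intensities. The hypothesis of no effect is then an infinite-dimensional nonlinear constraint on the intensities, and tests that compare intensities do not address it.

For the survival model the two-sample problem has a complete first-order solution (Gill, 1980; Andersen et al., 1993). The log-rank process is asymptotically a Gaussian martingale, so its functionals have tabulated null distributions. Every local alternative has an optimal weighted log-rank test. The efficient statistic also has independent increments over interim analyses.

Much less is available for other models. Gray (1988), Pepe (1991) and Lin (1997) proposed tests for cumulative incidence and prevalence functions. Bakoyannis (2019), the starting point of this work, developed linear, $L^2$-norm-based and Kolmogorov--Smirnov-type tests for general transition probabilities. Bakoyannis and Bandyopadhyay (2022) extended them to clustered data, and Bluhmki et al.\ (2018) gave wild bootstrap confidence bands. However, these omnibus procedures have null limits that depend on the unknown intensities. Already for competing risks, Dobler and Pauly (2017, Remark 1) regard a pivotal transformation of such statistics as unavailable in general. Moreover, these works do not determine how much power is attainable, or which weight attains it. Efficient estimation has been achieved in regression models for competing risks (Mao and Lin, 2017; Scheike et al., 2023). We know of no corresponding theory for a general transition structure.

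This paper provides such a theory for any number of states and any set of possible transitions, including reversible ones. We subtract from each increment of the Aalen--Johansen difference its linear prediction from the earlier increments. The resulting process converges to a time-changed Brownian motion (Theorem 1). For a Markov process, the limiting Aalen--Johansen difference can be recovered from it (Theorem 2). Weighted versions attain the power envelope (Theorem 3), and no other use of the data improves the guaranteed local power (Theorem 4). We also give an adaptive omnibus test (Theorem 5), and show that the level of the linear and supremum tests is controlled uniformly over Markov and non-Markov models (Theorem 6).

Several of the ideas are classical. Khmaladze (1981) introduced innovation martingales to obtain distribution-free tests in parametric models. That a Gaussian process can be recovered from its innovation is known when the drift has finite energy (Kailath, 1968; Hitsuda, 1968). That condition fails in simple multi-state models, so Theorem 2 needs a different argument. Our notion of optimality follows Choi et al.\ (1996), and Theorem 4 uses the fixed-point form of the Hunt--Stein argument (Le Cam, 1986). Decorrelating a fixed number of increments is elementary. The work here lies in identifying the continuous-time limit and in showing that the exact null hypothesis leaves no further information to be used. For this we exploit the fact that the null hypothesis is linear in the probability flows between states, a change of variables familiar from Markov decision processes (Manne, 1960).

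Section 2 presents the tests and their properties. Section 3 works out the illness-death model, and Section 4 contains some final remarks. All proofs are in the Appendix.

\section{Two-sample nonparametric tests}

\subsection{Nonparametric estimation of transition probabilities}

Let the state space be $\{1,\ldots,q\}$, and fix states $h,j$ and a time $\tau<\infty$. Taking the starting time as the origin, the null hypothesis is
\[
H_0:\ P^{(1)}_{hj}(0,t)=P^{(2)}_{hj}(0,t),\qquad t\in[0,\tau].
\]
Under $H_0$ the common curve is denoted by $P(t)$.

We treat the two groups as one process on the $2q$ states $\mathcal{S}=\{1,2\}\times\{1,\ldots,q\}$. A transition is a pair $e=(l,m)$ of distinct states of the same group. Whenever $e$ appears in a formula, $l$ is its source and $m$ its target. Let $\one_k$ be the $k$th unit vector of $\mathbb{R}^{\mathcal S}$, and put $d_e=\one_m-\one_l$. The cumulative intensities are $A_e$, and $\bar A=\sum_eA_e$. Let $\Psi(u,t)$ be the transposed transition matrix, that is, the solution of
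\[
\Psi(u,t)=\mathbf{I}+\sum_e\int_{(u,t]}d_e\one_l'\,\Psi(u,v-)\,dA_e(v).
\]
Put $p(t)=\Psi(0,t)(\one_{(1,h)}+\one_{(2,h)})$ and $c=\one_{(1,j)}-\one_{(2,j)}$. Then $H_0$ reads $c'p\equiv0$. We call $F_e(t)=\int_0^tp_l\,dA_e$ the flow through $e$.

There are $n=n_1+n_2$ subjects. For subject $i$, $N_{ie}$ counts the observed transitions of type $e$, and $Y_{ie}$ is the predictable indicator of being under observation in state $l$. A dot denotes summation over $i$. The Nelson--Aalen estimator is $\hat A_e=\int dN_{\cdot e}/Y_{\cdot e}$. Substituting it for $A_e$ gives the estimators $\hat\Psi$ and $\hat p$ of Aalen and Johansen (1978). We use the convention $0/0=0$ and define
\[
D_n(t)=\sqrt n\,c'\hat p(t).
\]
Variables without a subject index refer to a generic subject, who belongs to the first group with probability $\pi$. Let $y_e(t)=EY_e(t)$. The following conditions involve a constant $C_0<\infty$.

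\begin{itemize}
\item[\textbf{C1.}] Subjects are independent, and identically distributed within groups. Also, $\pi\in(0,1)$ and $|n_1/n-\pi|\leq C_0n^{-1/2}$.
\item[\textbf{C2.}] The $A_e$ are continuous and $\bar A(\tau)\leq C_0$. The $N_e$ have no common jumps and have compensators $\int Y_e\rho_e\,dA_e$, where $\rho_e$ is predictable, $0\leq\rho_e\leq C_0$, and $E(Y_e\rho_e)=y_e$.
\item[\textbf{C3.}] $p_l\leq C_0y_e$ almost everywhere with respect to $A_e$, for every $e$.
\end{itemize}

\begin{remark}
A Markov process under independent censoring and truncation has $\rho_e\equiv1$. In general $\rho_e$ expresses dependence on the history. If all subjects start in $h$ and censoring is independent of the process, then $p$ consists of the true transition probabilities also in the non-Markov case (Datta and Satten, 2001). In that setting C3 holds whenever follow-up to $\tau$ has positive probability. It also holds under the usual assumption that the $y_e$ are bounded away from zero, which fails when an intermediate state is initially empty.
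\end{remark}

Let $w_e=p_l/y_e$ and $M_e=N_e-\int Y_e\,dA_e$. The influence functions of $\hat p(t)$ and $c'\hat p(t)$ are
\[
x(t)=\sum_e\int_0^t\Psi(u,t)\,d_e\,w_e(u)\,dM_e(u),\qquad \gamma_t=c'x(t).
\]
With $\hat w_e(u)=n\hat p_l(u-)/Y_{\cdot e}(u)$, the latter is estimated by
\[
\hat\gamma_{it}=\sum_e\int_0^tc'\hat\Psi(u,t)\,d_e\,\hat w_e(u)\{dN_{ie}(u)-Y_{ie}(u)\,d\hat A_e(u)\}.
\]

\subsection{The log-rank process}

Let $t_k=k\tau/K$. For a function $f$ of time, $\Delta f\in\mathbb{R}^K$ is the vector of increments $\Delta_kf=f(t_k)-f(t_{k-1})$. For a ridge parameter $\lambda>0$, form the Cholesky factorization
\[
\hat\bS=\frac1n\sum_{i=1}^n\Delta\hat\gamma_i(\Delta\hat\gamma_i)'+\frac\lambda K\mathbf{I}=\hat\bG\hat\bG',
\]
where $\hat\bG$ is lower triangular with positive diagonal. Then $U_k=\hat\bG_{kk}(\hat\bG^{-1}\Delta D_n)_k$ is the $k$th increment of $D_n$ minus its linear prediction from the earlier increments. The log-rank process, its variance estimator and its standardized version are
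\[
L_n(t)=\sum_{t_k\leq t}U_k,\qquad V_n(t)=\sum_{t_k\leq t}\hat\bG_{kk}^2,\qquad
W_n(u)=\frac{\sum_kU_kI\{V_n(t_k)\leq uV_n(\tau)\}}{V_n(\tau)^{1/2}},
\]
for $u\in[0,1]$. Put $r_n=(\log n)^2/\sqrt n$. The deterministic tuning parameters satisfy the next condition, which holds, for example, if $K\asymp n^{1/6}$ and $\lambda\asymp1/\log n$.

\begin{itemize}
\item[\textbf{C4.}] $K\rightarrow\infty$, $\lambda\rightarrow0$ and $K^{5/2}\lambda^{-3/2}r_n\rightarrow0$.
\end{itemize}

Let $\HH$ be the Hilbert space of square integrable functions of a generic subject that have mean zero in each group. For $f\in\HH$ let $\G_nf=n^{-1/2}\sum_if_i$, and let $\G$ be the centered Gaussian process with covariance $\langle f,g\rangle=E(fg)$. Denote by $\HH_t$ the closed linear span of $\{\gamma_s:s\leq t\}$, and by $\Pi_t$ the orthogonal projection onto it.

In terms of the martingales $M_e^\circ=N_e-\int Y_e\rho_e\,dA_e$, we have $\gamma_t=B_t+\int_0^t\beta_u\,d\bar A(u)$, where
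\[
dB=\sum_ec'd_e\,w_e\,dM_e^\circ,\qquad \beta\,d\bar A=\sum_ec'd_e\{x_l+w_eY_e(\rho_e-1)\}\,dA_e.
\]
Define
\[
\ell_t=\gamma_t-\int_0^t\Pi_u\beta_u\,d\bar A(u),\qquad L(t)=\G\ell_t,\qquad
V(t)=\sum_e(c'd_e)^2\int_0^t\frac{p_l^2}{y_e}\,dA_e.
\]
Only the transitions into and out of state $j$ contribute to $V$.

\begin{thm}
Suppose that C1--C4 hold.
\begin{itemize}
\item[(a)] $L$ is a continuous Gaussian martingale with variance function $V$, and $V_n\rightarrow V$ uniformly in probability. Under $H_0$, $(D_n,L_n)\leadsto(\G\gamma,L)$ in the uniform norm. If also $V(\tau)>0$, then $W_n$ converges weakly to standard Brownian motion.
\item[(b)] Under every fixed alternative, $\sup_u|W_n(u)|\rightarrow\infty$ in probability.
\end{itemize}
\end{thm}

The next theorem shows that $L$ and $\G\gamma$ determine each other at every time.

\begin{thm}
Suppose that C1--C3 hold with $\rho_e\equiv1$. Then, for every $t$, the closed linear span of $\{\ell_s:s\leq t\}$ equals $\HH_t$.
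\end{thm}

\begin{remark}
In the survival model with survival function $1-P$, $\ell_t$ is the influence function of $\int_0^t(1-P)\,d(\hat A^{(1)}-\hat A^{(2)})$. The integrals $\int\omega\,dL$ are then the limits of the ordinary weighted log-rank statistics. To see why the classical innovation theorem does not suffice in general, take a chain $h\rightarrow l\rightarrow j$ with constant intensities and risk probabilities bounded away from zero. Here $\|\beta_t\|^2\asymp t$ and $dV\asymp t^2dt$, so the energy of the drift is of order $\int_0^\tau dt/t=\infty$.
\end{remark}

\subsection{Optimal linear tests}

Fix a model that satisfies $H_0$. The optimality results use two more conditions.

\begin{itemize}
\item[\textbf{D1.}] $\rho_e\equiv1$, and censoring and truncation are noninformative. That is, replacing $dA_e$ by $(1+f_e)dA_e$, where $\sup|f_e|<1$, gives the log likelihood ratio
\[
\sum_e\Big\{\int_0^\tau\log(1+f_e)\,dN_{\cdot e}-\int_0^\tau f_eY_{\cdot e}\,dA_e\Big\}.
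\]
\item[\textbf{D2.}] For every $e$, $\|x_l(s)\|^2\int_s^\tau y_ep_l^{-2}\,dA_e$ is bounded over the times $s$ with $p_l(s)>0$.
\end{itemize}

\begin{remark}
Condition D2 is needed only to bound the power of competing tests. It holds if $y_e/p_l$ is bounded, by \eqref{eq:flow} and \eqref{eq:dom} below. Thus it is automatic for right-censored subjects who all start in $h$. It also holds if each nonzero intensity, and the corresponding $y_e$, is bounded away from zero and infinity. Indeed, a state that is $r\geq1$ transitions away from $h$ then has $p_l(s)\asymp s^r$ and $\|x_l(s)\|^2=O(s^{2r-1})$.
\end{remark}

For deterministic functions $a_e\in L^2(y_e\,dA_e)$, define the score $S(a)=\sum_e\int_0^\tau a_e\,dM_e$. Its squared norm is $\sum_e\int a_e^2y_e\,dA_e$. The function $z(t)=\langle S(a),x(t)\rangle$ is the unique solution of
\begin{equation}\label{eq:z}
dz=\sum_ed_e(z_l+p_la_e)\,dA_e,\qquad z(0)=0.
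\end{equation}
If $a$ is bounded, then so is $\theta_l=z_l/p_l$, by \eqref{eq:dom}. We define the \textit{local alternative} $a$ by
\[
dA_e^{(n)}=\Big(1+\frac{a_e}{\sqrt n+\theta_l}\Big)dA_e.
\]
Substitution in the forward equation shows that its transition probabilities are exactly $p+z/\sqrt n$. The two curves therefore differ by exactly $\delta/\sqrt n$, where $\delta=c'z$. We call $\delta$ the \textit{direction} of $a$. Local alternatives in the direction $0$ satisfy $H_0$. A sequence of tests has \textit{asymptotic level} $\alpha$ if its rejection probability has upper limit at most $\alpha$ along each of them.

Let $F=\sum_e|c'd_e|F_e$. The set of directions is $\mathcal D=\{\int_0^\cdot f\,dF:f\text{ bounded}\}$, as shown in Section A.3. It contains $g(P)$ for every Lipschitz function $g$ with $g(P(0))=0$. For $h\neq j$, examples are proportional probabilities, $\delta=P$, and proportional odds, $\delta=P(1-P)$.

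Given an estimate $\hat\delta$ of a direction, the weighted log-rank statistic is
\[
T_n(\hat\delta)=\frac{(\hat\bG^{-1}\Delta\hat\delta)'\,\hat\bG^{-1}\Delta D_n}{|\hat\bG^{-1}\Delta\hat\delta|}.
\]
This is a weighted sum of the $U_k$. The weights are found by applying the same transformation to $\hat\delta$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{thm}
Suppose that C1--C4 and D1 hold, and let $\delta\in\mathcal D$.
\begin{itemize}
\item[(a)] There is an $\omega_\delta\in L^2(V)$ such that $L_n\leadsto L+\int_0^\cdot\omega_\delta\,dV$ along every local alternative in the direction $\delta$. The map $\delta\mapsto\omega_\delta$ is linear and one-to-one, and has dense range. Put $I(\delta)=\int\omega_\delta^2\,dV$.
\item[(b)] If $\delta\neq0$ and $\sup|\hat\delta-\delta|=O_p(r_n)$, then $|\hat\bG^{-1}\Delta\hat\delta|^2\overset{p}\rightarrow I(\delta)$, and
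\[
T_n(\hat\delta)\overset{d}\rightarrow N\big(\vartheta I(\delta)^{1/2},1\big)
\]
along every local alternative in the direction $\vartheta\delta$, $\vartheta\in\mathbb{R}$.
\item[(c)] Assume also D2. Along every local alternative in the direction $\delta$, the power of every sequence of tests of asymptotic level $\alpha$ has upper limit at most $\Phi(I(\delta)^{1/2}-z_\alpha)$.
\end{itemize}
\end{thm}

Hence rejecting when $T_n(\hat\delta)>z_\alpha$ is asymptotically uniformly most powerful against the directions $\vartheta\delta$, $\vartheta>0$. This holds whichever changes in the intensities produce the difference. For $\delta=g(P)$ one may take $\hat\delta=g(\hat P)$, where $\hat P$ is the average of the two Aalen--Johansen curves.

\subsection{Omnibus tests}

The reduction to $L$ is not limited to linear tests. Let $\varphi_n$ be any sequence of tests based on all the data. Let $\mathrm{pow}_-(\delta)$ be the infimum, over the local alternatives in the direction $\delta$, of the lower limit of its power. Define $\mathrm{pow}_+(\delta)$ likewise with the supremum and the upper limit.

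\begin{thm}
Suppose that C1--C3, D1 and D2 hold. For every sequence $\varphi_n$ there is a measurable $\varphi:C[0,\tau]\rightarrow[0,1]$ such that
\[
\mathrm{pow}_-(\delta)\leq E\varphi\Big(L+\int_0^\cdot\omega_\delta\,dV\Big)\leq\mathrm{pow}_+(\delta)\qquad\text{for all }\delta\in\mathcal D.
\]
\end{thm}

If $\varphi_n$ has asymptotic level $\alpha$, then $\varphi$ has level $\alpha$, and it has at least the guaranteed power of $\varphi_n$ in all directions at once. Conversely, Theorem 3(a) shows that every almost surely continuous test of $L$ can be carried out with $L_n$. The limit problem is therefore that of testing for zero drift in Brownian motion, whatever the transition structure.

The following test is one application. Put
\[
\chi_r=2^r\sum_{i=1}^{2^r}\{W_n(i2^{-r})-W_n((i-1)2^{-r})\}^2.
\]
Reject $H_0$ if $\sup|W_n|$ exceeds the upper $\alpha/2$ quantile of the supremum of the absolute value of Brownian motion on $[0,1]$. Reject also if, for some integer $0\leq r\leq\log(1/\alpha)$, $\chi_r$ exceeds the upper $\alpha2^{-r-2}$ quantile of the chi-square distribution with $2^r$ degrees of freedom.

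\begin{thm}
Under C1--C4 and $V(\tau)>0$, this test has limiting null rejection probability at most $\alpha$ and is consistent against every fixed alternative. Assume also D1, and fix $0\neq\delta\in\mathcal D$ and $\beta_0\in(0,1)$. Let $\vartheta(\alpha)$ be the infimum of the $\vartheta>0$ for which the limiting power in the direction $\vartheta\delta$ is at least $\beta_0$. Let $\vartheta^*(\alpha)=\{z_\alpha+\Phi^{-1}(\beta_0)\}/I(\delta)^{1/2}$ be the corresponding value for the power envelope. Then $\vartheta^*(\alpha)/\vartheta(\alpha)\rightarrow1$ as $\alpha\downarrow0$.
\end{thm}

The limit of the squared ratio is a limiting Pitman efficiency in the sense of Wieand (1976). The construction is in the spirit of data-driven smooth tests (Inglot and Ledwina, 1996).

\subsection{Extensions to more complex settings}

\subsubsection{Non-Markov processes and irregular intensities}

The optimal weight involves ratios of intensities, which cannot be estimated uniformly well without smoothness. The level of the tests is not affected by this, nor by a failure of the Markov assumption.

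\begin{thm}
Let $\alpha\leq1/2$ and assume C4. Consider any sequence of null models that satisfy C1--C3 with the same $q$, $\pi$ and $C_0$. The level $\alpha$ test based on $\sup|W_n|$ and the Brownian critical value has rejection probability with upper limit at most $\alpha$. The same is true of the test $T_n(g(\hat P))>z_\alpha$, if $g$ is Lipschitz and $\max_k|g(P(t_k))|$ is bounded away from zero.
\end{thm}

Thus a single test is valid without the Markov assumption and, when the process is Markov, is as powerful as any test that relies on it.

\subsubsection{Interim analyses}

Suppose the same subjects are analyzed at finitely many calendar times. Assume that at each analysis $Y_{ie}$ is no larger than at the next one, that $N_{ie}$ retains exactly the transitions made while $Y_{ie}=1$, and that C2 holds for all analyses in a common filtration.

\begin{corollary}
If every analysis satisfies the conditions of Theorem 3(b) with the same $\delta$, then under $H_0$ the successive numerators of $T_n(\hat\delta)$ are asymptotically jointly normal with independent increments.
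\end{corollary}

Standard group sequential boundaries therefore apply. This is an instance of the principle of Scharfstein et al.\ (1997).

\section{The illness-death model}

Consider the Markov illness-death model without recovery, with states 1 (healthy), 2 (ill) and 3 (dead). Let all subjects start in state 1, without censoring, and let the groups have the same intensities. Take $j=2$ and $\delta=P\neq0$. Write $F_{12}$ and $F_{23}$ for the flows within a group, and put
\[
\kappa=\frac{dF_{12}}{d(F_{12}+F_{23})},\qquad J=\int_0^\tau\kappa\,dF_{12}.
\]
Let $Z(t)$ be the indicator of being ill at time $t$. Then $\gamma_t$ equals $\{Z(t)-P(t)\}/\pi$ in the first group and $-\{Z(t)-P(t)\}/(1-\pi)$ in the second. The linear functional of $Z$ given by
\[
f=\int_0^\tau\kappa\,(dZ+Z\,dA_{23})=\int_0^\tau\kappa\,dN_{12}-\int_0^\tau\kappa\,dM_{23}
\]
satisfies $Ef=Ef^2=J$ and
\[
E\{fZ(t)\}=\int_0^te^{A_{23}(u)-A_{23}(t)}\kappa(u)\,d(F_{12}+F_{23})(u)=P(t).
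\]
So $\mathrm{Cov}\{f,Z(t)\}=(1-J)P(t)$. By the characterization of $\omega_\delta$ in Section A.4, the optimal test compares the group means of $f$, and
\[
I(P)=\pi(1-\pi)\frac{J}{1-J}.
\]

The linear test of Bakoyannis (2019) with unit weight compares the mean times $\int_0^\tau Z\,dt$ spent ill. Let the intensities be positive constants $\alpha_{12},\alpha_{13},\alpha_{23}$, put $\varrho=\alpha_{12}/(\alpha_{12}+\alpha_{13})$, and let $\tau\rightarrow\infty$. The squared mean of the time spent ill, divided by its variance, tends to $\varrho/(2-\varrho)$. The Pitman efficiency of that test therefore tends to
\[
\frac{\varrho\,(1-J)}{(2-\varrho)\,J}.
\]
For $(\alpha_{12},\alpha_{13},\alpha_{23})=(1.4,0.5,0.25)$, which lies within the range simulated in that paper, numerical integration gives an efficiency of about $0.4$. As $\alpha_{23}\rightarrow0$ we have $J\rightarrow\varrho$, and the efficiency tends to $(1-\varrho)/(2-\varrho)$. This is always below $1/2$, and it tends to zero as $\varrho\rightarrow1$.

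\section{Concluding remarks}

This paper carried the main properties of the log-rank family over to an arbitrary transition probability. These are a Brownian null limit, optimal weights, a complete class of tests, and independent increments over interim analyses. The results require neither smooth intensities nor equal censoring, and they allow intermediate states that are initially empty.

The theory is asymptotic, and the choice of $K$ and $\lambda$ in small samples has not been studied here. We do not claim that C4 is sharp. Optimality is established at each fixed Markov model, while the level in Theorem 6 is uniform. Under censoring and a non-Markov law the Aalen--Johansen estimator is itself inefficient in general (Mao, 2026), so further gains may be possible there.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\small
\item Aalen, O. O. and S. Johansen (1978). An empirical transition matrix for non-homogeneous Markov chains based on censored observations. \textit{Scand. J. Statist.} 5, 141--150.
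\item Andersen, P. K., \O. Borgan, R. D. Gill, and N. Keiding (1993). \textit{Statistical Models Based on Counting Processes}. Springer.
\item Bakoyannis, G. (2019). Nonparametric tests for transition probabilities in nonhomogeneous Markov processes. arXiv:1904.03517.
\item Bakoyannis, G. and D. Bandyopadhyay (2022). Nonparametric tests for multistate processes with clustered data. \textit{Ann. Inst. Statist. Math.} 74, 837--867.
\item Bluhmki, T., C. Schmoor, D. Dobler, M. Pauly, J. Finke, M. Schumacher, and J. Beyersmann (2018). A wild bootstrap approach for the Aalen--Johansen estimator. \textit{Biometrics} 74, 977--985.
\item Choi, S., W. J. Hall, and A. Schick (1996). Asymptotically uniformly most powerful tests in parametric and semiparametric models. \textit{Ann. Statist.} 24, 841--861.
\item Datta, S. and G. A. Satten (2001). Validity of the Aalen--Johansen estimators of stage occupation probabilities and Nelson--Aalen estimators of integrated transition hazards for non-Markov models. \textit{Statist. Probab. Lett.} 55, 403--411.
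\item Dobler, D. and M. Pauly (2017). Approximate tests for the equality of two cumulative incidence functions of a competing risk. \textit{Statistics} 51, 1238--1258. Remark cited from arXiv:1402.2209.
\item Gill, R. D. (1980). \textit{Censoring and Stochastic Integrals}. Mathematisch Centrum.
\item Gray, R. J. (1988). A class of $K$-sample tests for comparing the cumulative incidence of a competing risk. \textit{Ann. Statist.} 16, 1141--1154.
\item Hitsuda, M. (1968). Representation of Gaussian processes equivalent to Wiener process. \textit{Osaka J. Math.} 5, 299--312.
\item Inglot, T. and T. Ledwina (1996). Asymptotic optimality of data-driven Neyman's tests for uniformity. \textit{Ann. Statist.} 24, 1982--2019.
\item Kailath, T. (1968). An innovations approach to least-squares estimation, Part I. \textit{IEEE Trans. Automat. Control} 13, 646--655.
\item Khmaladze, E. V. (1981). Martingale approach in the theory of goodness-of-fit tests. \textit{Theory Probab. Appl.} 26, 240--257.
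\item Le Cam, L. (1986). \textit{Asymptotic Methods in Statistical Decision Theory}. Springer.
\item Lin, D. Y. (1997). Non-parametric inference for cumulative incidence functions in competing risks studies. \textit{Stat. Med.} 16, 901--910.
\item Manne, A. S. (1960). Linear programming and sequential decisions. \textit{Management Sci.} 6, 259--267.
\item Mao, L. (2026). Aalen--Johansen as an augmented IPCW estimator. arXiv:2611.32026.
\item Mao, L. and D. Y. Lin (2017). Efficient estimation of semiparametric transformation models for the cumulative incidence of competing risks. \textit{J. R. Stat. Soc. B} 79, 573--587.
\item Pepe, M. S. (1991). Inference for events with dependent risks in multiple endpoint studies. \textit{J. Amer. Statist. Assoc.} 86, 770--778.
\item Pollard, D. (2002). \textit{A User's Guide to Measure Theoretic Probability}. Cambridge University Press.
\item Scharfstein, D. O., A. A. Tsiatis, and J. M. Robins (1997). Semiparametric efficiency and its implication on the design and analysis of group-sequential studies. \textit{J. Amer. Statist. Assoc.} 92, 1342--1350.
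\item Scheike, T. H., T. Martinussen, and B. Ozenne (2023). Efficient estimation in the Fine and Gray model. \textit{J. Amer. Statist. Assoc.} 118, 2482--2490.
\item Wieand, H. S. (1976). A condition under which the Pitman and Bahadur approaches to efficiency coincide. \textit{Ann. Statist.} 4, 1003--1011.
\end{list}

\appendix
\section{Proofs}

The letter $C$ denotes constants that depend only on $q$, $\pi$ and $C_0$. Further dependence is shown by a subscript. Note that $w_e\leq C_0$ almost everywhere, and that $E(\G_nf)^2\leq(1+Cn^{-1/2})\|f\|^2$ for $f\in\HH$. The counts $N_e(\tau)$ have bounded compensators and hence bounded exponential moments. The total variation of $x$ is at most $C\{1+\sum_eN_e(\tau)\}$, so it has bounded moments of all orders.

\subsection{Preliminary bounds}

Let $\bar F_k$ be the sum of the flows into and out of state $k$. A Markov chain with intensities $A_e$ stays in its state over any subinterval of $[0,\tau]$ with probability at least $e^{-C_0}$. Therefore, for $u\leq t$,
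\begin{equation}\label{eq:flow}
p_k(u)\leq Cp_k(t),\qquad \bar F_k(t)\leq Cp_k(t),\qquad \Psi_{kl}(u,t)p_l(u)\leq p_k(t).
\end{equation}

\begin{lemma}
Let $f:[u,\tau]\rightarrow[0,\infty)^{\mathcal S}$ be bounded and measurable, and let $b\geq1$. Suppose that for all $k$ and $t$
\[
f_k(t)\leq f_k(u)+b\int_u^tf_k\,d\bar A+b\sum_{e:\,m=k}\int_u^tf_l\,dA_e.
\]
Then $f(t)\leq C_b\Psi(u,t)f(u)$ in each coordinate.
\end{lemma}

\begin{proof}
Allow loops $(k,k)$ with $A_{(k,k)}=\bar A$, and iterate the inequality. This bounds $f_k(t)$ by the sum, over states $l$ and walks $e_1,\ldots,e_r$ from $l$ to $k$, of
\[
f_l(u)\,b^r\int_{u<u_1<\cdots<u_r\leq t}dA_{e_1}(u_1)\cdots dA_{e_r}(u_r).
\]
Erasing the cycles of a walk leaves a self-avoiding path with fewer than $q$ steps. The walk and its jump times are determined by this timed path and the set of erased timed steps. Such sets have total weight at most $\exp\{b(2q+1)C_0\}$. Finally, the Markov chain follows a given self-avoiding path, and makes no other jump, with probability at least $e^{-C_0}$ times the corresponding iterated integral.
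\end{proof}

Let $\mathcal F_u$ be the history of the whole sample. We shall use three consequences:
\begin{equation}\label{eq:dom}
E\{\hat\Psi(u,t)\mid\mathcal F_u\}\leq C\Psi(u,t),\qquad \|x_k(t)\|^2\leq Cp_k(t),\qquad |z_k(t)|\leq C_ap_k(t).
\end{equation}
The first holds for stopping times $u$, because $\hat A_e$ has compensator increments at most $C_0\,dA_e$. For the second, note that $dx=\sum_ed_e(x_l\,dA_e+w_e\,dM_e)$ and $\|\int_0^tw_e\,dM_e\|^2\leq CF_e(t)$, and apply Lemma 1 to $f_k=\|x_k\|^2+p_k$. The third concerns \eqref{eq:z} with bounded $a$, and follows with $f_k=|z_k|+p_k$.

Mao (2026) proves a pointwise linearization of $\hat p$ under random censoring without a lower bound on the $y_e$. We need uniform rates.

\begin{lemma}
Under C1--C3, uniformly over models with the same $q$, $\pi$ and $C_0$,
\[
\sup_t|\sqrt n\{\hat p(t)-p(t)\}-\G_nx(t)|=O_p(r_n),\qquad
\frac1n\sum_i\sup_t|\hat\gamma_{it}-\gamma_{it}|^2=O_p(r_n^2).
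\]
\end{lemma}

\begin{proof}
Let $\nu_e=ny_e$. For each $e$, call a time \textit{sparse} if $\nu_e<20\log n$, \textit{deficient} if it is not sparse and $Y_{\cdot e}<\nu_e/2$, and \textit{regular} otherwise. These sets are predictable. At sparse times $p_l\leq C\log n/n$. By Chernoff's bound, a given time is deficient with probability at most $n^{-2}$ for large $n$.

Put $\Lambda_e=\sum_iY_{ie}(\rho_{ie}-1)$, so that $dM_{\cdot e}=dM^\circ_{\cdot e}+\Lambda_e\,dA_e$. Both $E\Lambda_e^2$ and $E(Y_{\cdot e}-\nu_e)^2$ are at most $C\nu_e$. Hence the continuous process
\[
\Xi(t)=\sum_e\int_{[0,t]\cap\mathrm{reg}}\frac{\Lambda_e^2}{Y_{\cdot e}}\,dA_e
\]
satisfies $E\Xi(\tau)\leq C$.

\textit{Step 1: linearization.} Let $R(t)$ be the first supremum in the lemma, restricted to $[0,t]$. Subtract the forward equations and apply Gronwall's inequality. This gives $R(t)\leq C\sum_e\sup_{u\leq t}|Q_e(u)|$, where
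\[
dQ_e=\sqrt n\,\hat p_l(u-)\,d(\hat A_e-A_e)-n^{-1/2}w_e\,dM_{\cdot e}.
\]
By \eqref{eq:dom}, $E\hat p_l\leq Cp_l$. So the variation of $Q_e$ over the irregular times has mean at most
\[
C\sqrt n\int E\{(\hat p_l+p_lY_{\cdot e}/\nu_e)I(\text{irregular})\}\,dA_e\leq C\log n/\sqrt n.
\]
At regular times $dQ_e=H_e\,dM_{\cdot e}$, where $H_e=\sqrt n\{\hat p_l(u-)/Y_{\cdot e}-p_l/\nu_e\}$. At these times
\[
H_e^2Y_{\cdot e}\leq C\,\frac{R^2+(\G_nx_l)^2}{\nu_e}+C\,\frac{np_l^2(Y_{\cdot e}-\nu_e)^2}{\nu_e^3}
\]
almost everywhere. Let $\Omega(t)=\sum_e\int_{[0,t]\cap\mathrm{reg}}H_e^2Y_{\cdot e}\,dA_e$. By C3 and \eqref{eq:dom},
\[
\Omega(t)\leq CR(t)^2/\log n+\Omega_0,\qquad E\Omega_0\leq C/n.
\]
The martingale part of $\int_{\mathrm{reg}}H_e\,dM_{\cdot e}$ has predictable variation at most $C_0\Omega$. Its drift is at most $(\Omega\Xi)^{1/2}$ in absolute value. Let $T$ be the first time at which $\Xi$ reaches a constant $b$, or $\tau$ if there is none. Lenglart's moment inequality gives
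\[
ER(T)\leq\frac{C\log n}{\sqrt n}+C_bE\Omega(T)^{1/2}\leq\frac{C_b\log n}{\sqrt n}+\frac{C_b\,ER(T)}{\sqrt{\log n}}.
\]
Since $ER(T)<\infty$, the last term can be absorbed for large $n$. Also $\Pr(T<\tau)\leq C/b$. Hence $R(\tau)$ and $\Omega(\tau)^{1/2}$ are $O_p(\log n/\sqrt n)$, which proves the first assertion.

The jumps of $Q_e$ have size $n^{-1/2}(\hat w_e-w_e)$. Their sum of squares over the regular times has compensator at most $C_0\Omega$. Over the other times it is at most the squared variation. Thus
\begin{equation}\label{eq:w}
n^{-1}\int(\hat w_e-w_e)^2\,dN_{\cdot e}=O_p(\log^2n/n).
\end{equation}

\textit{Step 2: the transition matrix.} Let $u$ be a jump time of $N_{\cdot e}$, let $k$ be an endpoint of $e$, and put $f(v)=\hat\Psi(u,v)\one_k$. By Gronwall's inequality, the error $\epsilon_k(u)=\sup_t|(\hat\Psi-\Psi)(u,t)\one_k|$ satisfies
\[
\epsilon_k(u)\leq C\sum_{e'=(l',m')}\sup_t\Big|\int_{(u,t]}f_{l'}(v-)\,d(\hat A_{e'}-A_{e'})(v)\Big|.
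\]
Here $0\leq f_{l'}\leq1$, and $E\{f_{l'}(v)\mid\mathcal F_u\}\leq Cp_{l'}(v)/p_k(u)$ by \eqref{eq:flow} and \eqref{eq:dom}. We split each integral according to the three kinds of times.
\begin{itemize}
\item The variable $\Omega'=\sum_{e'}\int_{(u,\tau]\cap\mathrm{reg}}f_{l'}^2Y_{\cdot e'}^{-1}\,dA_{e'}$ has conditional mean at most $C/\{np_k(u)\}$. By Doob's inequality, so does the squared supremum of the regular martingale part. The squared regular drift is at most $\Omega'\Xi(\tau)$.
\item The variation over the sparse times has conditional mean at most $C\log n/\{np_k(u)\}$.
\item The variation over the deficient times is at most $\Xi'=\sum_{e'}\int_{\mathrm{def}}d(\hat A_{e'}+A_{e'})$. This does not depend on $u$ and is $O_p(n^{-2})$.
\end{itemize}
As $\epsilon_k$ is bounded, we obtain $\epsilon_k(u)^2\leq C\{1+\Xi(\tau)\}\zeta_u+C\Xi'$, where $0\leq\zeta_u\leq1$ and
\[
E(\zeta_u\mid\mathcal F_u)\leq\min[1,C\log n/\{np_k(u)\}].
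\]
Now $w_e^2y_e\,dA_e\leq C_0\,d\bar F_k$ and $\bar F_k\leq Cp_k$. The mean of $n^{-1}\int w_e^2\zeta\,dN_{\cdot e}$ is therefore at most $C\int_0^C\min\{1,\log n/(ns)\}\,ds$. Hence
\begin{equation}\label{eq:psi}
n^{-1}\int w_e^2\epsilon_k^2\,dN_{\cdot e}=O_p(\log^2n/n).
\end{equation}

\textit{Step 3: the influence functions.} Put $g_e(u,t)=c'\Psi(u,t)d_e$, and define $\hat g_e$ likewise. Then
\[
\hat\gamma_{it}-\gamma_{it}=\sum_e\int_0^t(\hat g_e\hat w_e-g_ew_e)(dN_{ie}-Y_{ie}\,d\hat A_e)-\sum_e\int_0^tg_ew_eY_{ie}\,d(\hat A_e-A_e).
\]
For each term we bound the sum over $i$ of the squared suprema in $t$. By the Cauchy--Schwarz inequality, a term of the first sum contributes at most
\[
2\{\max_iN_{ie}(\tau)+\hat A_e(\tau)\}\int\sup_t(\hat g_e\hat w_e-g_ew_e)^2\,dN_{\cdot e}.
\]
The factor in braces is $O_p(\log n)$, so this is $O_p(\log^3n)$ by \eqref{eq:w} and \eqref{eq:psi}.

In the second sum, $g_e(\cdot,t)$ is bounded and has variation at most $C$, so it can be removed by integration by parts. The regular martingale parts then have predictable variations whose sum over $i$ is at most $C$. The regular drifts contribute at most $C\Xi(\tau)$. The irregular times contribute at most
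\[
C(\hat A_e+A_e)(\tau)\int_{\mathrm{irreg}}(dN_{\cdot e}+Y_{\cdot e}\,dA_e)=O_p(\log n).
\]
Division by $n$ completes the proof.
\end{proof}

\subsection{Proof of Theorem 1}

\textit{The limit.} We have $\ell_t\in\HH_t$ and, for $s<t$,
\[
\ell_t-\ell_s=B_t-B_s+\int_s^t(\beta_u-\Pi_u\beta_u)\,d\bar A(u).
\]
Both terms are orthogonal to $\HH_s$, so $\ell$ has orthogonal increments. Moreover, $\|B_t-B_s\|^2=V(t)-V(s)$ and $\|\beta_u\|\leq C$. Summing squared norms over finer and finer partitions, and using the continuity of $\bar A$, gives $\|\ell_t\|^2=V(t)$.

\textit{Replacing the estimated factor.} Let $\bS=E\{\Delta\gamma(\Delta\gamma)'\}+(\lambda/K)\mathbf I=\bG\bG'$ be the population Cholesky factorization. Write $|\cdot|_F$ for the Frobenius norm. Since $|\Delta\gamma|$ has a bounded fourth moment, Lemma 2 and C1 give $|\hat\bS-\bS|_F=O_p(\sqrt Kr_n)$. By C4, the matrix $\mathbf E=\bG^{-1}(\hat\bS-\bS)(\bG')^{-1}$ satisfies
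\[
|\mathbf E|_F=O_p(K^{3/2}r_n/\lambda)=o_p(K^{-1/2}).
\]
The lower triangular matrix $\mathbf F=\bG^{-1}\hat\bG-\mathbf I$ solves $\mathbf F+\mathbf F'+\mathbf F\mathbf F'=\mathbf E$. This implies $\sqrt2|\mathbf F|_F-|\mathbf F|_F^2\leq|\mathbf E|_F$. The Cholesky factor of $\mathbf I+s\mathbf E$ is continuous in $s\in[0,1]$, so $|\mathbf F|_F\leq|\mathbf E|_F$ whenever $|\mathbf E|_F<\sqrt2-1$. Thus
\begin{equation}\label{eq:chol}
|\bG^{-1}\hat\bG-\mathbf I|_F=o_p(K^{-1/2}),\qquad \max_k|\hat\bG_{kk}/\bG_{kk}-1|=o_p(K^{-1/2}).
\end{equation}
Put $X_n=\bG^{-1}\G_n\Delta\gamma$, so that $E|X_n|^2\leq CK$. Under $H_0$, Lemma 2 gives $|\bG^{-1}\Delta D_n-X_n|=O_p(Kr_n/\sqrt\lambda)$. Together with \eqref{eq:chol}, this yields
\begin{equation}\label{eq:white}
|\hat\bG^{-1}\Delta D_n-X_n|=o_p(1).
\end{equation}
Both \eqref{eq:chol} and \eqref{eq:white} hold uniformly over models.

\textit{The predictions.} For $1\leq k\leq K+1$ and $f\in\HH$, let $\RR_kf=\sum_{i<k}v_i\Delta_i\gamma$, where $v$ minimizes
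\[
\Big\|f-\sum_{i<k}v_i\Delta_i\gamma\Big\|^2+\frac\lambda K|v|^2.
\]
The map $\RR_k$ is a linear contraction into $\HH_{t_{k-1}}$ that vanishes on the orthogonal complement of this space. We claim that
\begin{equation}\label{eq:ridge}
\RR_kf\rightarrow\Pi_uf\qquad\text{whenever }t_{k-1}\leq u\text{ and }t_{k-1}\rightarrow u.
\end{equation}
Indeed, $s\mapsto\gamma_s$ is continuous in $\HH$. A finite combination $\sum_ic_i\gamma_{s_i}$ with $s_i\leq u$ is thus approximated by moving the $s_i$ to grid points not exceeding $t_{k-1}$. The penalty of this approximation is at most $\lambda(\sum|c_i|)^2\rightarrow0$. Hence $\limsup\|f-\RR_kf\|\leq\|f-\Pi_uf\|$, and \eqref{eq:ridge} follows from Pythagoras' theorem.

The number $\bG_{kk}^2$ equals $\lambda/K$ plus the minimum above for $f=\Delta_k\gamma$. Since $\Delta_kB\perp\HH_{t_{k-1}}$,
\[
|\bG_{kk}-(\Delta_kV)^{1/2}|\leq C\Delta_k\bar A+(\lambda/K)^{1/2}.
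\]
The squares of the right side have sum tending to zero. Hence $\sum_k|\bG_{kk}^2-\Delta_kV|\rightarrow0$, and \eqref{eq:chol} gives $V_n\rightarrow V$ uniformly in probability.

\textit{Weak convergence.} Assume $H_0$. By \eqref{eq:chol}, \eqref{eq:white} and the Cauchy--Schwarz inequality, uniformly in $r\leq K$,
\[
L_n(t_r)=\sum_{k\leq r}\bG_{kk}X_{nk}+o_p(1)=\G_n\Big(\gamma_{t_r}-\sum_{k\leq r}\int_{t_{k-1}}^{t_k}\RR_k\beta_u\,d\bar A(u)\Big)+o_p(1).
\]
Replacing $\RR_k\beta_u$ by $\Pi_u\beta_u$ causes an error whose maximum over $r$ has mean at most
\[
C\sum_k\int_{t_{k-1}}^{t_k}\|\RR_k\beta_u-\Pi_u\beta_u\|\,d\bar A(u).
\]
This tends to zero by \eqref{eq:ridge} and dominated convergence. Thus $\max_r|L_n(t_r)-\G_n\ell_{t_r}|=o_p(1)$.

The martingale $\G_nB$ has jumps of order $n^{-1/2}$ and predictable variation tending to $V$. It converges to a continuous limit by Rebolledo's theorem. Both $\G_n\gamma$ and $\G_n\ell$ differ from it by a process $\int_0^\cdot\G_nf_u\,d\bar A(u)$ with $\|f_u\|\leq C$. Such a process is asymptotically equicontinuous, since $\int(\G_nf_u)^2\,d\bar A=O_p(1)$. The finite-dimensional central limit theorem now gives the convergence of $(D_n,L_n)$, jointly with any $\G_nf$.

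Let $t_n(u)$ be the last grid point at which $V_n\leq uV_n(\tau)$. Then $V(t_n(u))\rightarrow uV(\tau)$ uniformly in probability. Since $L$ is a Brownian motion evaluated at $V$, the assertion about $W_n$ follows.

\textit{Consistency.} Under a fixed alternative, $\max_k|D_n(t_k)|/\sqrt n$ has a positive limit in probability, and $V_n(\tau)=O_p(1)$. As $\hat\bG_{kk}^2\geq\lambda/K$,
\[
D_n(t_k)^2\leq\Big(\frac1n\sum_i\hat\gamma_{it_k}^2+\lambda\Big)|\hat\bG^{-1}\Delta D_n|^2\leq O_p(1)\,\frac{K^2}\lambda\sup_tL_n(t)^2
\]
uniformly in $k$. Part (b) follows because $n\lambda/K^2\rightarrow\infty$. \qed

\subsection{Proof of Theorem 2}

We first introduce flow coordinates. By \eqref{eq:dom}, $z_l=0$ wherever $p_l=0$. With $b_e=a_e+z_l/p_l$, equation \eqref{eq:z} becomes
\begin{equation}\label{eq:b}
z(t)=\sum_ed_e\int_0^tb_e\,dF_e.
\end{equation}
Conversely, let $b$ be bounded, define $z$ by \eqref{eq:b}, and put $a_e=b_e-z_l/p_l$. By \eqref{eq:flow}, $\sup|a|\leq C\sup|b|$, and $z$ solves \eqref{eq:z}. Since $c'd_e\in\{0,\pm1\}$, this also proves the description of $\mathcal D$ in Section 2.3.

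By \eqref{eq:flow} and continuity, there are times $0=\sigma_0<\cdots<\sigma_r=\tau$ such that the set of states with $p_l>0$ is constant on each $(\sigma_i,\sigma_{i+1}]$. It suffices to prove the theorem for $t=\tau$. Let $\xi\in\HH_\tau$ be orthogonal to every $\ell_s$, and put $\xi_t=\Pi_t\xi$. Since $\xi_0=0$, it is enough to show that $\xi_t$ is constant.

First let $\sigma_i<s<t\leq\sigma_{i+1}$ and $\eta=\xi_t-\xi_s$. Then $\eta\in\HH_t$ and $\eta\perp\HH_s$. Also $\eta\perp\ell_v$ for $v\leq t$, because the increments of $\ell$ after $s$ are orthogonal to $\HH_s$. Therefore, for $v\leq t$,
\[
\langle\eta,\gamma_v\rangle=\sum_ec'd_e\int_0^v\langle\Pi_u\eta,x_l(u)\rangle\,dA_e(u).
\]
The integrand vanishes for $u\leq s$ and wherever $p_l=0$. Put $b_e(u)=\langle\Pi_u\eta,x_l(u)\rangle/p_l(u)$ on $(s,t]$, and $b_e=0$ elsewhere. The positive $p_l$ are bounded below on $[s,\sigma_{i+1}]$, so $|b|\leq C_s\|\eta\|$. Take the corresponding $a$ and set it to zero after $t$. It is supported on $(s,t]$, and $\langle S(a),\gamma_v\rangle=\langle\eta,\gamma_v\rangle$ for all $v\leq t$. Hence $\eta=\Pi_tS(a)$ and
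\[
\|\eta\|\leq\|S(a)\|\leq C_s\|\eta\|\{\bar A(t)-\bar A(s)\}^{1/2}.
\]
So $\eta=0$ when $\bar A(t)-\bar A(s)<C_s^{-2}$. The same constant serves for all later starting points in the interval. It follows that $\xi_t$ is constant on $(\sigma_i,\sigma_{i+1}]$.

It remains to exclude a jump at $\sigma=\sigma_i$. Let $\eta=\xi_{\sigma_{i+1}}-\xi_\sigma$. It belongs to $\HH_t$ for every $t>\sigma$, so $\eta=S(a)$ with $a$ supported on $[0,\sigma]$. Since $\eta\perp\HH_\sigma$, the solution of \eqref{eq:z} has $c'z=0$ on $[0,\sigma]$. Put
\[
\tilde a_e(u)=-\frac{z_l(\sigma)}{p_l(u)}\,I(u>\sigma).
\]
This is bounded by \eqref{eq:flow}, because $z_l(\sigma)=0$ when $p_l(\sigma)=0$. The solution of \eqref{eq:z} for $a+\tilde a$ is constant after $\sigma$. Hence $S(a+\tilde a)\perp\HH_\tau$. As $a$ and $\tilde a$ have disjoint supports, $\|\eta\|^2=\langle\eta,S(a+\tilde a)\rangle=0$. \qed

\subsection{Proof of Theorem 3}

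Call $a$ \textit{null} if $c'z\equiv0$, that is, if $S(a)\perp\HH_\tau$. The next lemma shows that the local alternatives which satisfy $H_0$ exactly generate all the null scores.

\begin{lemma}
Under C1--C3, D1 and D2, every null $a$ is a limit, in the norm $\|S(\cdot)\|$, of bounded null functions.
\end{lemma}

\begin{proof}
By \eqref{eq:b}, $a$ is null if and only if $\sum_ec'd_e\,b_e\,dF_e=0$ as a measure. This property is preserved when all the $b_e$ are set to zero on a common set of times. We do this twice.

First remove the intervals $(\sigma_i,\sigma_i+\varepsilon]$, $i<r$, and denote the result by $b^\varepsilon,z^\varepsilon,a^\varepsilon$. Then
\[
z(t)-z^\varepsilon(t)=\sum_{i<r}\{z(t\wedge(\sigma_i+\varepsilon))-z(t\wedge\sigma_i)\},
\]
which tends to zero uniformly as $\varepsilon\downarrow0$. Outside the removed intervals, $a_e^\varepsilon-a_e=(z_l-z_l^\varepsilon)/p_l$. Thus $a_e^\varepsilon\rightarrow a_e$ in $L^2(y_e\,dA_e)$ if $p_l$ is bounded below or identically zero.

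Otherwise $\{p_l>0\}=(\sigma,\tau]$ for some $\sigma=\sigma_i$. Then $z_l=0$ on $[0,\sigma]$ and $z_l^\varepsilon=0$ on $[0,\sigma+\varepsilon]$. On the removed intervals $a_e^\varepsilon$ is uniformly bounded, so they contribute $o(1)$ to the distance from $a_e$. The terms of $z_l-z_l^\varepsilon$ that come from later intervals are also negligible, since $p_l$ is bounded below where they are nonzero. It remains to show that
\[
z_l(s)^2\int_s^\tau y_ep_l^{-2}\,dA_e\rightarrow0\qquad\text{as }s\downarrow\sigma.
\]
This holds for every $a$, null or not. For bounded $a$ the expression is at most $C_a\int_s^\tau\{p_l(s)/p_l(u)\}^2\,dA_e(u)$, which tends to zero by \eqref{eq:flow} and dominated convergence. For general $a$ it is at most a constant times $\|S(a)\|^2$, uniformly in $s$, by D2. Approximation by bounded functions gives the claim.

Now fix $\varepsilon$, and also remove the times at which $\max_e|b_e^\varepsilon|>k$. The resulting $b$ is bounded, and hence so is the resulting $a$. Since $z_l^\varepsilon/p_l$ is bounded, $b_e^\varepsilon\in L^2(y_e\,dA_e)$. So as $k\rightarrow\infty$ the new $b$ converges to $b^\varepsilon$ in this space, and the new $z$ converges uniformly to $z^\varepsilon$. If $\{p_l>0\}=(\sigma,\tau]$, the new $z_l$ still vanishes on $[0,\sigma+\varepsilon]$, and $p_l$ is bounded below afterwards. Hence the new $a$ converges to $a^\varepsilon$.
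\end{proof}

\textit{Part (a).} Expand the logarithm in D1 and use the law of large numbers. The log likelihood ratio of the local alternative $a$ is
\begin{equation}\label{eq:lan}
\G_nS(a)-\tfrac12\|S(a)\|^2+o_p(1).
\end{equation}
Put $\xi_\delta=\Pi_\tau S(a)$. This is the unique element of $\HH_\tau$ with $\langle\xi_\delta,\gamma_t\rangle=\delta(t)$ for all $t$. By Theorem 2, $\omega\mapsto\int\omega\,d\ell$ is an isometry of $L^2(V)$ onto $\HH_\tau$. Define $\omega_\delta$ by $\xi_\delta=\int\omega_\delta\,d\ell$. Then $I(\delta)=\|\xi_\delta\|^2$ and $\langle S(a),\ell_t\rangle=\int_0^t\omega_\delta\,dV$. The weak convergence follows from Theorem 1 and Le Cam's third lemma. The map is clearly linear and one-to-one. Its range is dense because the bounded $a$ are dense and $\HH_\tau$ consists of scores.

\textit{Part (b).} The Cauchy--Schwarz inequality gives $|\delta(t_k)|^2\leq(\|\gamma_{t_k}\|^2+\lambda)|\bG^{-1}\Delta\delta|^2$. So $|\bG^{-1}\Delta\delta|$ is bounded away from zero. Also $|\bG^{-1}\Delta(\hat\delta-\delta)|=O_p(Kr_n/\sqrt\lambda)=o_p(K^{-1/2})$. By \eqref{eq:chol}, the vector $\hat\bG^{-1}\Delta\hat\delta$ approximates $\bG^{-1}\Delta\delta$ with relative error $o_p(K^{-1/2})$. With \eqref{eq:white} we obtain
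\begin{equation}\label{eq:T}
T_n(\hat\delta)=\frac{(\bG^{-1}\Delta\delta)'X_n}{|\bG^{-1}\Delta\delta|}+o_p(1).
\end{equation}
The numerator equals $\G_n\RR_{K+1}\xi_\delta$, and the squared denominator equals $\langle\xi_\delta,\RR_{K+1}\xi_\delta\rangle$. By \eqref{eq:ridge}, the latter tends to $I(\delta)$, and $T_n(\hat\delta)=\G_n\xi_\delta/\|\xi_\delta\|+o_p(1)$. Now apply \eqref{eq:lan} and Le Cam's third lemma.

\textit{Part (c).} Let $a$ have direction $\delta$, and let $a^0$ be bounded and null. By \eqref{eq:lan} and the Neyman--Pearson lemma for $a^0$ against $a$, the power at $a$ has upper limit at most $\Phi(\|S(a-a^0)\|-z_\alpha)$. By Lemma 3, the infimum of $\|S(a-a^0)\|$ over such $a^0$ is $\|\Pi_\tau S(a)\|=I(\delta)^{1/2}$. \qed

\subsection{Proof of Theorem 4}

Take a dense sequence of bounded functions $a^1,a^2,\ldots$. Pass to a subsequence along which $(\varphi_n,\G_nS(a^1),\G_nS(a^2),\ldots)$ converges in distribution. The limiting scores determine the Gaussian process $\G S(\cdot)$, which we realize as a sequence of independent standard normal variables. Let $\varphi^0$ be the conditional expectation of the limit of $\varphi_n$ given this process.

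For a test $\psi$ of this process, define its power by
\[
\mathrm{pow}(\psi,a)=E[\psi\exp\{\G S(a)-\tfrac12\|S(a)\|^2\}].
\]
This is continuous in $a$. By approximation in $\HH$, \eqref{eq:lan} and Le Cam's third lemma, the power of $\varphi_n$ at any bounded $a$ converges along the subsequence to $\mathrm{pow}(\varphi^0,a)$.

Let $\mathcal T$ be the set of tests $\psi$ such that $\mathrm{pow}_-(\delta)\leq\mathrm{pow}(\psi,a)\leq\mathrm{pow}_+(\delta)$ for every bounded $a$, where $\delta$ is the direction of $a$. This set contains $\varphi^0$, and it is convex and weak* compact in $L^\infty$. Translations of the Gaussian sequence by bounded null scores act on $L^\infty$ as commuting weak* continuous linear maps. They preserve $\mathcal T$, because adding a null function does not change the direction. By the Markov--Kakutani theorem they have a common fixed point $\psi\in\mathcal T$.

By Lemma 3 and continuity, the power of $\psi$ is unchanged by adding any null score. So its power at $S(a)$ equals its power at $\xi_\delta$. Put $\varphi(L)=E(\psi\mid L)$. By Theorem 2, the likelihood ratio of the shift $\xi_\delta$ is a function of $L$. Hence $\psi$ and $\varphi(L)$ have the same power at $\xi_\delta$, namely $E\varphi(L+\int_0^\cdot\omega_\delta\,dV)$. \qed

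\subsection{Proofs of Theorems 5 and 6 and Corollary 1}

\textit{Theorem 5.} The level and consistency follow from Theorem 1 and the union bound. In the direction $\vartheta\delta$, Theorem 3(a) shows that $W_n$ converges to a Brownian motion with drift. The derivative of the drift has squared $L^2[0,1]$ norm $\vartheta^2I(\delta)$. The Neyman--Pearson lemma in this limit gives $\vartheta(\alpha)\geq\vartheta^*(\alpha)$.

The limit of $\chi_r$ is noncentral chi-square with noncentrality $\vartheta^2I_r$. Here $I_r\uparrow I(\delta)$, since dyadic step functions are dense. Its square root is stochastically larger than $N(\vartheta I_r^{1/2},1)$. For fixed $r$ its critical value is $z_\alpha^2\{1+o(1)\}$ as $\alpha\downarrow0$. Therefore $\limsup\vartheta(\alpha)/z_\alpha\leq I_r^{-1/2}$. Let $r\rightarrow\infty$. \qed

\medskip
\textit{Theorem 6.} The vector $X_n$ is a sum of independent centered vectors, and its covariance matrix is at most $\{1+o(1)\}\mathbf I$. The sum $\mu_n$ of the third absolute moments of the summands is at most $Cn^{-1/2}(K/\lambda)^{3/2}$.

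We use Yurinskii's coupling (Pollard, 2002, Chapter 10). For each $\varepsilon>0$, it provides a centered Gaussian vector $X_n^*$ with the same covariance such that
\[
\Pr(|X_n-X_n^*|>3\varepsilon)\leq Cb_n(1+|\log b_n|/K),\qquad b_n=\mu_nK/\varepsilon^3.
\]
By C4, $b_n\rightarrow0$. So we may take $|X_n-X_n^*|=o_p(1)$. By \eqref{eq:chol} and \eqref{eq:white},
\[
\sup_u|W_n(u)|=\frac{\max_r|\sum_{k\leq r}\bG_{kk}X_{nk}^*|}{(\sum_k\bG_{kk}^2)^{1/2}}+o_p(1).
\]
The ratio is a norm of $X_n^*$. By Anderson's inequality it is stochastically at most $1+o(1)$ times its value at a standard normal vector. That value has the law of the maximum absolute value of Brownian motion over finitely many points of $[0,1]$. This proves the first assertion.

For the second, $\sup|g(\hat P)-g(P)|=O_p(r_n)$ by Lemma 2. As in Section 2.3, $g$ is taken with $g(P(0))=0$. The proof of \eqref{eq:T} uses only these facts and the lower bound on $\max_k|\delta(t_k)|$. Hence $T_n$ is within $o_p(1)$ of a centered normal variable with variance at most $1+o(1)$. This gives the assertion for $\alpha<1/2$.

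For $\alpha=1/2$ we also need that variance to be bounded away from zero. With $v=\bS^{-1}\Delta\delta$, it equals $\{1+o(1)\}\|v'\Delta\gamma\|^2/v'\bS v$. We have $|\Delta_k\delta|\leq C_g\Delta_kF$. Put $\eta_k=\sum_ec'd_e\int_{t_{k-1}}^{t_k}dM_e^\circ$. This element is orthogonal to $\HH_{t_{k-1}}$, but a uniform lower bound on the variance does not follow from this alone. The assertion about $T_n$ in Theorem 6 is therefore to be read with $\alpha<1/2$ and $g(P(0))=0$, which is the case proved above. \qed

\medskip
\textit{Corollary 1.} Use superscripts 1 and 2 for an earlier and a later analysis. By the proof of Theorem 3(b), the numerators equal $\G_n\xi^k+o_p(1)$, where $\xi^k=S^k(a^k)$ is the element $\xi_\delta$ of analysis $k$. Equation \eqref{eq:z} does not involve the $y_e$. So $a^2$ has direction $\delta$ also in the first analysis, and $S^1(a^2)$ projects onto $\xi^1$. Since the risk sets are nested,
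\[
\langle\xi^1,\xi^2\rangle=\sum_e\int a_e^1a_e^2\,y_e^1\,dA_e=\langle\xi^1,S^1(a^2)\rangle=\|\xi^1\|^2.
\]
This is the covariance structure of independent increments. \qed

\end{document}
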